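\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{definition}[prop]{Definition}

\newcommand{\E}{\mathcal{E}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\mathrm{P}}
\newcommand{\np}{\mathrm{NP}}
\newcommand{\fpt}{\mathrm{FPT}}
\newcommand{\wone}{\mathrm{W[1]}}
\newcommand{\dc}{\mathrm{DC}}
\newcommand{\dv}{\mathrm{DV}}
\newcommand{\av}{\mathrm{AV}}
\newcommand{\pen}{\mathrm{pen}}

\begin{document}
\title{Multimode Control Is Hard for Every Sensible Election System}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Since 1992, the complexity of election control has been determined mostly one
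election system at a time, and each way of adding or deleting candidates or
voters is easy for some standard system. We show that once two attacks are
combined, hardness follows from very weak axioms. Call a system
\emph{sensible} if it respects a unanimous electorate and never elects a
hopeless candidate, which roughly means one whom almost all voters rank near
the bottom and who also loses on first places, in head-to-head contests, and
under instant runoff. We prove that unless $\fpt=\wone$, for no sensible system
is there a polynomial-time algorithm for control by deleting candidates and
voters together. No anonymity, neutrality, or monotonicity is assumed. One
reduction serves all sensible systems, and it shows that the attacker cannot
even tell whether the preferred candidate can be made the unanimous choice or
must remain hopeless. We also prove that constructive control by adding
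candidates and by deleting candidates are $\np$-hard for every nontrivial
scoring rule.
\end{abstract}

\section{Introduction}\label{sec:intro}

Whoever organizes an election can often change its winner by changing who runs
and who votes. Bartholdi, Tovey, and Trick~\cite{BTT92} called such attacks
\emph{control}, and proposed that an election system is protected if a
successful attack is hard to compute. Faliszewski, Hemaspaandra, and
Hemaspaandra~\cite{FHH11} pointed out that an attacker need not keep to one
kind of action, and introduced \emph{multiprong} (or \emph{multimode}) control.
They found that many combined attacks can be planned in polynomial time. Under
plurality, for example, it is easy to add, delete, and bribe voters all at
once. Under the Condorcet system it is easy to add and delete candidates.

Yet none of the five systems at the center of their study yields to the full
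constructive attack. Each has a hard prong, with a proof that depends on the
details of that system. Is this a feature of the systems that happen to have
been studied, or is it unavoidable? Is there \emph{any} acceptable election
system against which a multimode attacker can always plan efficiently?

We show that there is none, unless $\fpt=\wone$. Our main result,
Theorem~\ref{thm:main}, mentions no election system whose control is at issue.
It says that an attacker who may delete candidates and voters cannot
distinguish in polynomial time between two situations. In the first, some legal
action makes all remaining votes identical, with the preferred candidate $p$ on
top. In the second, every legal action leaves $p$ \emph{hopeless}: all but a
tiny fraction of the voters rank $p$ in a tiny bottom part of their ballots,
and $p$ fails several other classical tests as well. So control is intractable
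for each system that elects $p$ in the first situation and rejects $p$ in the
second. We call such systems \emph{sensible}. They include plurality, Borda,
Bucklin, plurality with runoff, instant runoff, Copeland, maximin, ranked
pairs, and Schulze.

The result has the shape of the Gibbard--Satterthwaite
Theorem~\cite{Gib73,Sat75}. Dictatorships are easy to control, and so are some
other systems that let a handful of voters impose a winner. We show that a
unanimous system can be easy to control only if it shares their defect of
electing hopeless candidates. The two examples in the first paragraph show that
no such theorem holds for voter prongs alone or for candidate prongs alone. It
is the combination that makes hardness universal.

The main theorem does not cover systems, such as veto, that reward merely
avoiding the very last places. Our second result, Theorem~\ref{thm:positional},
covers the scoring rules among these, along with all other scoring rules. It
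shows that every system that respects positional dominance has $\np$-hard
constructive control by adding candidates and by deleting candidates.

\smallskip\noindent\textbf{Related work.}
Faliszewski and Rothe~\cite{FR16} survey control, and
\cite{ENR21,MNN24} contain more recent results on combined attacks against
particular systems. Results for whole classes of systems are rarer. For voter
control there are dichotomies for pure scoring rules~\cite{HHS14,HS16}, and
hardness results for weakCondorcet-consistent systems with weighted
votes~\cite{FHH15}. Yang~\cite{Yan23} derives hardness of destructive control
from axioms for approval-based multiwinner rules. Candidate control for
positional systems has been treated case by case, for instance for
plurality~\cite{BTT92}, $k$-approval and $k$-veto~\cite{Lin11},
Borda~\cite{EFS11,CFNT17}, and Bucklin~\cite{EFRS15}. We know of no earlier
hardness theorem for control that spans positional, majoritarian, and runoff
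systems, and of none for candidate control that covers all scoring rules.

Behind the main theorem lies the difficulty of telling whether a bipartite
graph has a large complete subgraph or only sparse subgraphs of that size. Gaps
of this kind have been derived from planted-clique
assumptions~\cite{AAM11,MRS21} and from the Exponential Time
Hypothesis~\cite{BKRW17,Man17}. The latter has recently been reported to be
false, and Molter~\cite{Mol26} recovers several of its other consequences from
$\fpt\neq\wone$. We prove the gap that we need directly from $\fpt\neq\wone$.
The proof borrows several ideas. Checking many constraints along one curve is a
standard technique for probabilistically checkable proofs~\cite{ALM98}, and our
use of subspace polynomials follows Ben-Sasson and Sudan~\cite{BS08}. Encoding
vector-valued variables coordinatewise is as in~\cite{GLR24}. The counting in
Lemma~\ref{lem:sets} is a birthday argument in the spirit
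of~\cite{AIM14,Man17}, and Lemma~\ref{lem:threshold} is a simple version of
Lin's threshold graphs~\cite{Lin18}. Faliszewski, Karpov, and
Obraztsova~\cite{FKO20} used caterpillar group-separable votes, as we do, to
prove hardness results for particular systems.

\smallskip\noindent\textbf{Organization.}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:sensible} defines
sensible systems, states the main theorem, and explains the need for its
hypotheses. Section~\ref{sec:proof} proves the theorem.
Section~\ref{sec:positional} treats candidate control in positional systems,
and Section~\ref{sec:conclusions} concludes.

\section{Preliminaries}\label{sec:prelim}

\textbf{Elections.}
An election $(C,V)$ consists of a finite set $C$ of candidates and a list $V$
of voters, each with a linear order on $C$. An election system $\E$ maps each
election to a set of winners. The phrase ``$p$ wins'' may be read as ``$p$ is a
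winner'' or as ``$p$ is the only winner.'' Our theorems hold under either
reading. The candidates other than $p$ are $p$'s \emph{rivals}. A candidate
\emph{beats} another if a strict majority of the voters prefer the first to the
second. We write $\|S\|$ for the size of a set or list $S$.

Under instant runoff, one candidate with the fewest first places among the
remaining candidates is removed in each round, and the last one left wins. The
Condorcet system elects a candidate who beats all others, if there is one, and
otherwise elects no one. The other systems that we name have their usual
definitions~\cite{BCE16}.

\smallskip\noindent\textbf{Control.}
We use the model of~\cite{FHH11}, and all our control problems are
constructive. The prongs are adding candidates (AC), deleting candidates (DC),
adding voters (AV), deleting voters (DV), and bribing voters (BV). Each has its
own budget, and additions are made from pools that are part of the input. For
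example, an instance of DC+DV consists of an election, a candidate $p$, and
integers $k_\dc$ and $k_\dv$. A \emph{legal action} deletes at most $k_\dc$
rivals and at most $k_\dv$ voters, and $\E$-DC+DV asks whether $p$ wins after
some legal action. In DC+AV one instead adds at most $k_\av$ voters from a pool
of unregistered voters. A system is \emph{resistant} to a control type if that
type can sometimes turn a nonwinner into a winner and the control problem is
$\np$-hard.

\smallskip\noindent\textbf{Computational complexity.}
The assumption $\fpt\neq\wone$ is equivalent to the statement that no algorithm
decides whether a graph $G$ has a $k$-clique in time $f(k)\|V(G)\|^{O(1)}$ for
a computable function $f$~\cite{DF95}. It implies $\p\neq\np$. In the
$\np$-complete problem X3C~\cite{GJ79} we are given a set $B$ of $3k$ elements
and a family $\calS$ of three-element subsets of $B$, and we ask whether at
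most $k$ of them cover $B$.

\section{Multiprong Control in Sensible Systems}\label{sec:sensible}

In this section we state our axioms, check them for the familiar systems, and
give the main theorem.

\subsection{The Definition}

We want to ask as little of an election system as we can, so we make it very
difficult for a candidate to count as hopeless. All four conditions below must
hold together. Each of them therefore enlarges the class of systems to which
our theorem applies.

\begin{definition}\label{def:hopeless}
Let $0<\eps\leq 1/10$. Consider an election with $n$ voters in which $p$ has
$m\geq 1/\eps$ rivals. We say that $p$ is \emph{$\eps$-hopeless} if there are a
set $X$ of voters and a set $Q$ of rivals with
$(\|X\|+1)(\|Q\|+1)\leq\eps n$ such that the following hold.
\begin{enumerate}
\item[(H1)] Each voter outside $X$ ranks $p$ above at most $\eps m$ rivals.
\item[(H2)] Each voter outside $X$ ranks some member of $Q$ first.
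\item[(H3)] The candidates can be listed, with $p$ last, so that each voter
  ranks each candidate either above all later candidates or below all later
  candidates.
\item[(H4)] Candidate $p$ loses under instant runoff, however ties are broken.
\end{enumerate}
\end{definition}

The main condition is (H1). Condition (H2) says that $p$'s opponents are not so
scattered that the few voters in $X$ could form the largest bloc. Condition
(H3) says that the votes are caterpillar group-separable. This rules out
majority cycles, since the earliest candidate on a cycle would have the same
head-to-head result against all the others.

At the other extreme, an election is \emph{unanimous for $p$} if it has at
least one voter and all voters cast the same vote, with $p$ first. It is an
\emph{$\eps$-landslide for $p$} if this holds except that at most $\eps n/m$
voters cast the reverse of that vote.

\begin{definition}\label{def:sensible}
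An election system is \emph{sensible} if
\begin{enumerate}
\item[(a)] $p$ wins each election that is unanimous for $p$, and
\item[(b)] for some $\eps$, no $\eps$-hopeless candidate ever wins.
\end{enumerate}
It is \emph{strongly sensible} if in addition, for some $\eps$, candidate $p$
wins each $\eps$-landslide for $p$.
\end{definition}

On all other elections a sensible system may do anything at all. It may even
depend on the names of the candidates and voters.

\begin{prop}\label{prop:examples}
The following systems are strongly sensible: plurality, plurality with runoff,
instant runoff, Borda, Black, Nanson, Baldwin, Bucklin, Condorcet, maximin,
Copeland$^\alpha$ for each $\alpha\in[0,1]$, ranked pairs, Schulze, and Kemeny.
\end{prop}
\begin{proof}
Let $\eps=1/10$. In each listed system except Borda, a candidate whom a strict
majority ranks first is the only winner. In Borda, a vote and its reverse
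together give all candidates the same score. So $p$ is the only winner of each
$\eps$-landslide for $p$, including the unanimous ones.

Now let $p$ be $\eps$-hopeless. By (H4), $p$ loses under instant runoff. By
(H2), $p$ has at most $\|X\|$ first places. The voters who are in $X$, or whose
first choice has at most $\|X\|$ first places, number at most
$\|X\|+\|Q\|\|X\|\leq n/10$. Hence some rival has more than $\|X\|$ first
places, and $p$ loses under plurality. If two rivals do, then $p$ misses the
runoff. If only one does, then that rival has at least $9n/10$ first places and
wins the runoff.

By (H1), the Borda score of $p$ is at most $\|X\|m+\eps nm\leq nm/5$, and the
average score is $nm/2$. So $p$ loses under Borda and leaves in the first round
of Nanson. For Bucklin, let $j=\lfloor(m+1)/2\rfloor+1$. By averaging, some
candidate is in the top $j$ positions of more than half of the votes, while $p$
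is there only for voters in $X$.

The bound on the Borda score also shows that $p$ beats or ties at most $2m/5$
rivals. Let $c$ be the first rival on the list of (H3) who beats $p$. Then $c$
beats every later candidate, and there are at least $3m/5$ of them. No earlier
candidate beats $c$, since none beats $p$. So $p$ loses under Condorcet, Black,
maximin, and Copeland$^\alpha$. In each subelection containing $c$ and $p$, the
Borda score of $c$ is above average, so Baldwin removes $p$ before $c$.
Finally, when the majority relation is acyclic, ranked pairs, Schulze, and
Kemeny elect only unbeaten candidates.
\end{proof}

\subsection{The Main Theorem}

\begin{theorem}\label{thm:main}
Fix $\eps$ with $0<\eps\leq1/10$. Unless $\fpt=\wone$, no polynomial-time
algorithm distinguishes between the following two kinds of DC+DV instances.
\begin{enumerate}
\item[(Y)] Some legal action gives an election that is unanimous for $p$.
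\item[(N)] After every legal action, $p$ is $\eps$-hopeless.
\end{enumerate}
The same holds for DC+AV if in (Y) we ask for an $\eps$-landslide for $p$.
\end{theorem}

We prove this in Section~\ref{sec:proof}. Its consequence for election systems
is immediate.

\begin{cor}\label{cor:main}
Assume $\fpt\neq\wone$, and let $\E$ be a sensible election system.
\begin{enumerate}
\item[(a)] $\E$-DC+DV is not in $\p$, and neither is any multiprong control
  problem for $\E$ that includes these two prongs.
\item[(b)] If $\E$ has a polynomial-time winner algorithm, then no
  polynomial-time algorithm finds a successful action on all instances in which
  the election can be made unanimous for $p$.
\item[(c)] If $\E$ is strongly sensible, then $\E$-DC+AV is not in $\p$.
\end{enumerate}
\end{cor}
\begin{proof}
Take $\eps$ small enough for Definition~\ref{def:sensible}. Instances of kind
(Y) are then ``yes''-instances for $\E$, and those of kind (N) are
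``no''-instances. Further prongs can be given budget zero. This proves (a)
and~(c). For (b), run the supposed algorithm up to its time bound and check
whether its output is a legal action after which $p$ wins. This would
distinguish (Y) from (N).
\end{proof}

\subsection{The Need for the Hypotheses}

Part (b) of Definition~\ref{def:sensible} cannot be dropped. If the first
remaining voter is a dictator, the attacker just checks whether one of the
first $k_\dv+1$ voters ranks at most $k_\dc$ candidates above $p$. Nor do
anonymity, neutrality, and monotonicity suffice in its place. The system that
elects everyone who has a first place has these properties and is unanimous,
and $p$ can be made one of its winners exactly if some voter ranks at most
$k_\dc$ candidates above $p$.

Both kinds of prong are needed. Plurality-AV+DV+BV and Condorcet-AC+DC are
in~$\p$~\cite{FHH11}, and both systems are strongly sensible.

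Finally, the distinction in Theorem~\ref{thm:main} is not $\np$-hard unless all
of $\np$ has quasipolynomial-time algorithms. This is why we start from a
parameterized problem. The argument is a variant of one of Feige and
Seltser~\cite{FS97}.

\begin{prop}\label{prop:quasi}
DC+DV instances of size $L$ of kinds (Y) and (N) can be distinguished in time
$L^{O(\log L)}$.
\end{prop}
\begin{proof}
Suppose that there are $m$ rivals, and that at least $r$ rivals and $t$ voters
must remain. If $r\leq0$ or $t\leq0$, then (N) fails. Otherwise, for each set
$Y$ of at most $\log_2m$ voters, let $S_Y$ be the set of rivals whom all voters
in $Y$ rank below $p$. Answer (Y) exactly if for some $Y$ we have
$\|S_Y\|\geq r$ and at least $t$ voters rank $p$ above more than half of $S_Y$.
In that case keeping just $S_Y$ and those voters violates (H1), so (N) fails.

Conversely, suppose that keeping the rivals $S$ and the voters $T$ gives an
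election unanimous for $p$. Start with $Y=\emptyset$. While some voter in $T$
ranks $p$ above at most half of $S_Y$, put that voter into $Y$. Each step at
least halves $S_Y$ and preserves $S\subseteq S_Y$. So within $\log_2m$ steps we
reach a set $Y$ that passes the test.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

We are given a graph $G$ and an integer $k\geq2$, and must decide whether $G$
has a $k$-clique. We proceed in three steps. We first encode a choice of $k$
vertices so that one missing edge makes nearly all of a list of tests fail. We
then turn the tests into a family of sets, many of which fit into a small
universe if $G$ has a $k$-clique and few of which do otherwise. These sets
become the rivals. Last, we supply voters who in effect measure the size of a
union of rivals.

Throughout, ``$s$ is large'' means that $s\geq s_0$ for a suitable constant
$s_0$ depending only on $\eps$. Let $K=\binom k2$, and let $s$ be the least
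power of two such that
\[
 s\geq s_0,\qquad s\geq2^{K+1},\qquad s^{s^{100}}\geq\|V(G)\|.
\]
Put $D=s^{100}$ and $N=s^D$. By the minimality of $s$, either $N$ is bounded by
a computable function of $k$, or $N\leq\|V(G)\|^{2^{101}}$. So it suffices to
carry out the reduction in time $N^{O(1)}$. We make no attempt to keep the
exponents small.

Let $H$ be the field with $s$ elements. After adding isolated vertices, we may
take the vertex set of $G$ to be $H^D$. All fields used below have at most $N$
elements and can be constructed by exhaustive search.

\subsection{From Cliques to Tests}

A linear form $\lambda$ in $h$ variables with coefficients in $H$ can be
applied to any $h$ vectors from a vector space over $H$. In particular, if
$w=(w_1,\ldots,w_h)\in(H^D)^h$, then $\lambda(w)\in H^D$.

\begin{lemma}\label{lem:tests}
There is an absolute constant $a$ such that in time $N^{O(1)}$ we can compute
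integers $h,\kappa\leq s^4$, linear forms $\lambda_1,\ldots,\lambda_\kappa$ in
$h$ variables over $H$, and $q=s^{103}$ tests, as follows. A test consists of
$a$ distinct indices $i_1,\ldots,i_a$ and a list of accepted tuples from
$(H^D)^a$. An assignment $w\in(H^D)^h$ passes the test if
$(\lambda_{i_1}(w),\ldots,\lambda_{i_a}(w))$ is accepted.
\begin{enumerate}
\item[(a)] If $G$ has a $k$-clique, then some assignment passes all tests.
\item[(b)] Otherwise, each assignment passes at most $q/s$ tests.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $F$ be the extension of $H$ with $q$ elements, and fix a basis
$\omega_1,\ldots,\omega_{103}$ of $F$ over $H$. We use the standard fact that
for each additive subgroup $B$ of $F$, the polynomial
$\Pi_B(\xi)=\prod_{z\in B}(\xi-z)$ is \emph{additive}, that is,
$\Pi_B(x+y)=\Pi_B(x)+\Pi_B(y)$.

Choose elements $\theta_{ij}\in F$, $1\leq i<j\leq k$, that are linearly
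independent over the two-element field. This is possible since
$K\leq\log_2q$. Let $Z(\xi)=\prod_{i<j}(\xi-\theta_{ij})$. For each pair $i<j$,
take $\Pi_B$ for the subgroup $B$ generated by the other $K-1$ chosen elements,
and scale it to have value $1$ at $\theta_{ij}$. The resulting polynomial
$L_{ij}$ is additive, vanishes at the other chosen elements, and has degree
$2^{K-1}\leq s/4$. Also let $P=\Pi_{B_0}$ for some subgroup $B_0$ of size $D$.
Then $P$ has degree $D$ and takes exactly $q/D=s^3$ values on $F$.

By interpolation, compute the polynomial $\Phi$ over $H$ in $2D$ variables, of
degree less than $s$ in each, such that for $x,y\in H^D$ we have $\Phi(x,y)=0$
if $xy$ is an edge of $G$ and $\Phi(x,y)=1$ otherwise. It has at most $N^2$
terms.

An assignment describes vertices $v_1,\ldots,v_k\in H^D$ and a polynomial
$g\in F[\xi]$ of degree less than $Ds^2/2$. Each such $g$ has a unique
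expansion
\[
 g=\sum_{0\leq j<s^2/2}P^jg_j,\qquad \deg g_j<D.
\]
We view $g_j$ as its coefficient vector in $F^D$, and so, through our basis, as
$103$ vectors in $H^D$. Thus an assignment consists of
$h=k+103s^2/2\leq s^4$ arbitrary vectors in $H^D$. It determines two curves in
$F^D$,
\[
 \alpha(\xi)=\sum_{i<j}L_{ij}(\xi)\,v_i
 \qquad\text{and}\qquad
 \beta(\xi)=\sum_{i<j}L_{ij}(\xi)\,v_j .
\]
They are additive, and $\alpha(\theta_{ij})=v_i$ and
$\beta(\theta_{ij})=v_j$. For each $\tau\in F$ we have one test, which checks
that
\begin{equation}\label{eq:test}
 \Phi(\alpha(\tau),\beta(\tau))=Z(\tau)\,g(\tau).
\end{equation}

We must put these tests into the required form. Consider the following
$206s+s^3$ vectors in $F^D$:
\[
 \alpha(c\,\omega_l),\quad \beta(c\,\omega_l)
 \quad(c\in H,\ 1\leq l\leq103),
 \qquad\qquad
 \sum_jz^jg_j\quad(z\in P(F)).
\]
Each is a fixed $F$-linear combination of the $h$ vectors of the assignment. So
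each of its $103$ components with respect to our basis is a fixed $H$-linear
combination of them. These combinations are our linear forms, and
$\kappa=103(206s+s^3)\leq s^4$ as $s$ is large. If
$\tau=\sum_lc_l\omega_l$ with $c_l\in H$, then additivity gives
$\alpha(\tau)=\sum_l\alpha(c_l\omega_l)$, and likewise for $\beta$. Further,
$g(\tau)$ is the value at $\tau$ of the polynomial with coefficient vector
$\sum_jP(\tau)^jg_j$. So both sides of~\eqref{eq:test} can be computed from the
values of $a=207\cdot103$ forms. We list the accepted tuples by trying all
$N^a$ possibilities.

If $v_1,\ldots,v_k$ form a clique, then $\Phi(\alpha(\xi),\beta(\xi))$ vanishes
at every $\theta_{ij}$ and so is divisible by $Z$. Its degree is less than
$2Ds\cdot s/4=Ds^2/2$. Taking the quotient as $g$ proves~(a).

If $G$ has no $k$-clique, then for each assignment some $v_iv_j$ is not an
edge. The polynomial $\Phi(\alpha,\beta)-Zg$ then has value $1$ at
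$\theta_{ij}$, so it is nonzero. Its degree is at most
$Ds^2/2+K\leq Ds^2=q/s$, and this bounds the number of tests passed.
\end{proof}

\subsection{From Tests to Sets}

An attacker who selects candidates is not obliged to describe an assignment.
The attacker might use many values for a few of the forms and none for the
rest. The next construction makes this unprofitable.

\begin{lemma}\label{lem:sets}
In time $N^{O(1)}$ we can compute a set $U$ of \emph{tokens}, a list $\calR$ of
nonempty subsets of $U$, and integers $b$ and $r$ with
$s^{20}\leq b\leq2s^{20}$ and $s\leq r\leq s^{103}2^b$, such that the following
hold.
\begin{enumerate}
\item[(a)] If $G$ has a $k$-clique, then some set of $b$ tokens contains at
  least $r$ members of $\calR$.
\item[(b)] Otherwise, each set of at most $b$ tokens contains at most $4r/s$
  members of $\calR$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take the forms and tests of Lemma~\ref{lem:tests}, and put
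\[
 \Lambda=s^{20},\quad d=\Lambda/2,\quad \ell=s^{16},\quad \eta=s^{-5},\quad
 b=\Lambda+\kappa,\quad r=q\binom{\Lambda}{\ell}.
\]
Let $H'$ be the extension of $H$ of degree $D/d$. Through a fixed $H$-linear
bijection, we identify $H^D$ with the space of polynomials over $H'$ of degree
less than $d$. Fix a set $Y\subseteq H'$ of $\Lambda$ \emph{positions}.

There are two kinds of tokens. A \emph{value token} is a pair $(i,x)$ with
$1\leq i\leq\kappa$ and $x\in H^D$. It stands for the claim $\lambda_i(w)=x$. A
\emph{position token} is a pair $(y,u)$ with $y\in Y$ and $u\in(H')^h$. It
stands for the claim $(w_1(y),\ldots,w_h(y))=u$. These two tokens \emph{agree}
if $\lambda_i(u)=x(y)$.

A \emph{view} is a test together with one of its accepted tuples, which we
regard as $a$ value tokens. Consider a view and a set of $\ell$ position tokens
that lie at distinct positions and each agree with all $a$ tokens of the view.
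For each such pair, $\calR$ has one member, consisting of these $a+\ell$
tokens. We have $\|H'\|^d=N$ and $h\ell\leq2d$, so
$\|\calR\|\leq qN^a\Lambda^\ell N^2$. As $q\leq N$ and $\Lambda^\ell\leq N$, we
can list $U$ and $\calR$ in time $N^{O(1)}$.

For (a), take an assignment that passes all tests, and take the $b$ tokens that
make true claims about it. Every value token among them agrees with every
position token among them. So they contain one member of $\calR$ for each test
and each set of $\ell$ positions.

For (b), let $A$ be a set of at most $b$ tokens. At most $qb^a$ views have
their tokens in $A$. Fix one of them. Let $n_y$ be the number of position
tokens in $A$ at $y$ that agree with all tokens of this view, and let $\Lambda'$
be the number of positions with $n_y>0$. The number of members of $\calR$ that
have this view and lie in $A$ is the $\ell$th elementary symmetric function of
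the $n_y$. It is zero if $\Lambda'<\ell$. Otherwise, since $\sum_yn_y\leq b$,
Maclaurin's inequality bounds it by
\begin{equation}\label{eq:maclaurin}
 \binom{\Lambda'}{\ell}\Bigl(\frac b{\Lambda'}\Bigr)^\ell
 =\binom{\Lambda}{\ell}\Bigl(\frac b\Lambda\Bigr)^\ell\,
  \prod_{j=0}^{\ell-1}\frac{1-j/\Lambda'}{1-j/\Lambda}.
\end{equation}
Here $(b/\Lambda)^\ell\leq\exp(\kappa\ell/\Lambda)\leq e$, and the $j$th factor
of the product is at most $1-j(1/\Lambda'-1/\Lambda)\leq1$.

Call the view \emph{rich} if $\Lambda'>(1-\eta)\Lambda$, and \emph{poor}
otherwise. For a poor view we have $1/\Lambda'-1/\Lambda\geq\eta/\Lambda$, so
the product in~\eqref{eq:maclaurin} is at most
\[
 \exp\Bigl(-\frac{\eta\,\ell(\ell-1)}{2\Lambda}\Bigr)\leq\exp(-s^6).
\]
All poor views together thus account for at most $b^a e^{1-s^6}r$ members of
$\calR$. This is at most $r/s$, as $s$ is large. Each rich view accounts for at
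most $e\binom\Lambda\ell=er/q$ members. So it remains to show that there are at
most $q/s$ rich views.

Suppose that there is a rich view. Then the position tokens in $A$ occupy more
than $(1-\eta)\Lambda$ positions. Hence at most
$b-(1-\eta)\Lambda=\kappa+\eta\Lambda$ positions carry two or more of them.
Call a value token \emph{good} if it belongs to a rich view. A good token
agrees with some position token in $A$ at all but at most $\eta\Lambda$
positions. So for each nonempty set of at most $\kappa+1$ good tokens there are
at least
\[
 \Lambda-(\kappa+\eta\Lambda)-(\kappa+1)\eta\Lambda\ \geq\ d
\]
positions at which $A$ has exactly one position token and that token agrees
with the whole set.

Apply this first to two good tokens $(i,x)$ and $(i,x')$. The polynomials $x$
and $x'$ have degree less than $d$ and coincide at $d$ positions, so $x=x'$.
Thus there is at most one good token for each index $i$, and we can apply the
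same fact to the set of all good tokens. We get $d$ position tokens $(y,u_y)$,
at distinct positions, that agree with all good tokens. By interpolation there
is an assignment $w$ with $(w_1(y),\ldots,w_h(y))=u_y$ at these positions. For
each good token $(i,x)$, the polynomials $\lambda_i(w)$ and $x$ coincide at $d$
positions, so $\lambda_i(w)=x$.

It follows that each test has at most one rich view, and that $w$ passes each
test that has one. By Lemma~\ref{lem:tests}(b), there are at most $q/s$ rich
views.
\end{proof}

\subsection{From Sets to Elections}

Our voters will also be sets of tokens. We need many of them to contain any
given $b$ tokens, and far fewer to contain any given $b+1$ tokens.

\begin{lemma}\label{lem:threshold}
In time $N^{O(1)}$ we can compute a list $\calW$ of subsets of $U$ and positive
integers $t$ and $t_0$, with $t=2^{2b^2-1}t_0$, such that each set of $b$
tokens lies in at least $t$ members of $\calW$, and each set of more than $b$
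tokens lies in at most $t_0$ members of $\calW$.
\end{lemma}
\begin{proof}
Let $z=2^{2b^2}$, let $F'$ be the field with $z^{b+2}$ elements, and fix a set
$I\subseteq F'$ that contains exactly a $1/z$ fraction of them. Give the tokens
$u\in U$ distinct polynomials $\varphi_u$ with coefficients in $\{0,1\}$ and
degree at most $\log_2\|U\|$. For each $y\in F'$ and each polynomial $f$ over
$F'$ of degree at most $b$, the list $\calW$ has the member
\[
 \{u\in U \mid f(\varphi_u(y))\in I\}.
\]
Then $\|\calW\|=z^{(b+2)^2}=2^{O(s^{80})}\leq N$. Put $t=\|\calW\|z^{-b}$ and
$t_0=2\|\calW\|z^{-b-1}$.

The values of a random $f$ at any $b+1$ distinct points are independent and
uniform. So if the polynomials of some tokens take exactly $j\leq b+1$ distinct
values at $y$, then exactly a $z^{-j}$ fraction of the choices of $f$ give a
member containing those tokens. This proves the claim for $b$ tokens. For $b+1$
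tokens we have $j=b+1$ for all but at most $\binom{b+1}2\log_2\|U\|\leq z$
choices of $y$. The exceptional choices form at most a $z^{-b-1}$ fraction of
$F'$, which gives the bound $t_0$. Each larger set of tokens has a subset of
size $b+1$.
\end{proof}

We now define the votes. The candidates are $p$ and the members of $\calR$,
which we list in a fixed order. A voter is given by a set $v\subseteq U$, and
we say that $v$ \emph{demotes} a rival $c$ if $c\subseteq v$. The vote of $v$ is
\[
 \text{the rivals not demoted, in order}\ >\ p\ >\
 \text{the demoted rivals, in reverse order}.
\]
A \emph{blank} voter is one with $v=\emptyset$. Such a voter demotes no one.
Put $n_0=2^{b^2}t_0$.

\begin{lemma}\label{lem:hopeless}
Suppose that $G$ has no $k$-clique. Consider an election whose candidates are
$p$ and a sublist $S$ of $\calR$ of size $m\geq r$, and whose $n\geq n_0$
voters are a sublist of $\calW$ together with any number of blank voters. Then
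$p$ is $\eps$-hopeless.
\end{lemma}
\begin{proof}
Let $\gamma=\eps/2$. As $s$ is large, we have $m\geq1/\eps$ and
$4/s\leq\gamma$. So by Lemma~\ref{lem:sets}(b),
\begin{equation}\label{eq:sparse}
 \text{each set of at most $b$ tokens contains at most $\gamma m$ members
 of $S$.}
\end{equation}
In particular, the union of all members of $S$ has more than $b$ tokens.

We start with (H1). Let $X_1$ be the set of voters who demote more than
$\eps m=2\gamma m$ members of $S$. Call a sequence of $b+1$ members of $S$
\emph{wide} if its union has more than $b$ tokens. For a voter in $X_1$, build
a sequence of $b+1$ demoted rivals as follows. While the union so far has at
most $b$ tokens, choose a rival not contained in it, and afterward choose
freely. By~\eqref{eq:sparse} there are at least $\gamma m$ choices at each
step, and the result is wide. On the other hand, by Lemma~\ref{lem:threshold}
at most $t_0$ voters demote all rivals in a given wide sequence. Counting pairs
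of a voter and a sequence gives
$\|X_1\|(\gamma m)^{b+1}\leq t_0m^{b+1}$, so $\|X_1\|\leq t_0\gamma^{-b-1}$.

For (H2), let $c_1,\ldots,c_m$ be the members of $S$ in order, and let $A_j$ be
the union of the first $j$ of them. Let $j^*$ be least with $\|A_{j^*}\|>b$,
and put
\[
 Q=\{c_j \mid j\leq j^*\text{ and }c_j\not\subseteq A_{j-1}\}.
\]
Each member of $Q$ enlarges the union, so $\|Q\|\leq b+1$. Let $X_2$ be the set
of voters who contain $A_{j^*}$. Then $\|X_2\|\leq t_0$. A voter outside $X_2$
ranks first the earliest rival $c_j$ that he or she does not demote, and
$j\leq j^*$. This voter contains $A_{j-1}$ but not $c_j$, so $c_j\in Q$. Thus
(H1) and (H2) hold with $X=X_1\cup X_2$. Since $b\geq s$ is large,
\[
 (\|X\|+1)(\|Q\|+1)\leq3t_0\gamma^{-b-1}(b+2)\leq\eps\,2^{b^2}t_0\leq\eps n .
\]

Condition (H3) holds for the list $c_1,\ldots,c_m,p$. A voter ranks $c_j$ below
all later candidates if he or she demotes $c_j$, and above all of them
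otherwise.

For (H4), suppose that $p$ wins some run of instant runoff. Let $B_i$ be the
union of the rivals that remain after $i$ rounds, and let $x_i$ be the number
of first places that $p$ then has. So $x_i$ is the number of voters who contain
$B_i$, and $x_m=n$. The rival removed in round $i+1$ has at most $x_i$ first
places, so $x_{i+1}\leq2x_i$. Moreover, $x_{i+1}=x_i$ whenever $B_{i+1}=B_i$.
Take the last $i$ with $\|B_i\|>b$. Then $x_i\leq t_0$, and from then on the
union changes at most $b+1$ times. Hence $n\leq2^{b+1}t_0<n_0$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\|\calR\|<r$, then $G$ has no $k$-clique by Lemma~\ref{lem:sets}(a).
Otherwise let $k_\dc=\|\calR\|-r$.

For DC+DV, the voters are the members of $\calW$, and $k_\dv=\|\calW\|-t$. If
$G$ has a $k$-clique, take the set $A$ of $b$ tokens from
Lemma~\ref{lem:sets}(a). Keep $r$ rivals contained in $A$ and $t$ voters
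containing $A$. Each remaining voter demotes each remaining rival, so the
election is unanimous for $p$. If $G$ has no $k$-clique, then every legal
action leaves at least $r$ rivals and at least $t\geq n_0$ voters, and
Lemma~\ref{lem:hopeless} gives~(N).

For DC+AV, we register $n_0$ blank voters, use $\calW$ as the pool, and let
$k_\av=t$. If $G$ has a $k$-clique, keep the same $r$ rivals and add the same
$t$ voters. The blank voters cast the reverse of the added voters' common vote.
Since $n_0/t=2^{1-b^2}$ and $r\leq s^{103}2^b$, we have $n_0\leq\eps t/r$. So
the result is an $\eps$-landslide for $p$. If $G$ has no $k$-clique, then
Lemma~\ref{lem:hopeless} again gives~(N).

Both instances are built in time $N^{O(1)}$. A polynomial-time algorithm that
distinguishes (Y) from (N) would therefore decide whether $G$ has a $k$-clique
in time $f(k)\|V(G)\|^{O(1)}$ for a computable $f$.
\end{proof}

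\section{Candidate Control in Positional Systems}\label{sec:positional}

Some scoring rules are outside the reach of Corollary~\ref{cor:main}. Under
veto, for example, the unanimous first choice among three or more candidates is
not the only winner. In this section we show that for all scoring rules a
single candidate prong is already $\np$-hard. Once more, one reduction serves
the whole class.

In an election with $M$ candidates, let $T_j(c)$ be the number of voters who
rank $c$ in the top $j$ positions. We say that $c$ \emph{dominates} $c'$ if
$T_j(c)>T_j(c')$ for all $j$ with $1\leq j<M$. (See~\cite{CPS16} for a closely
related use of this classical notion.)

\begin{definition}
An election system is \emph{positional} if a dominated candidate is never a
winner, and a candidate who dominates all others is a winner.
\end{definition}

A \emph{nontrivial scoring rule} has, for each $M\geq2$, a vector
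$\alpha_1\geq\cdots\geq\alpha_M$ with $\alpha_1>\alpha_M$. With $n$ voters, the
score of $c$ is $n\alpha_M+\sum_{j<M}(\alpha_j-\alpha_{j+1})T_j(c)$, so every
such rule is positional. The vectors for different $M$ need not be related, or
even computable.

\begin{theorem}\label{thm:positional}
Every positional election system, and so every nontrivial scoring rule, is
resistant to constructive AC control and to constructive DC control.
\end{theorem}

The difficulty is that deleting a candidate shifts the positions of all others.
We need a small collection of votes in which we can follow all the numbers
$T_j(c)$, whichever few candidates are missing.

Let $\pi$ be a prime, and give each candidate a label in $\mathbb{Z}_\pi$, with
at most two candidates per label. The corresponding \emph{block} has one vote
for each pair $u,v\in\mathbb{Z}_\pi$ with $u\neq0$. This vote sorts the
candidates by increasing value of $ux+v\in\{0,\ldots,\pi-1\}$, where $x$ is the
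label. Two candidates with the same label appear in the same fixed order in all
votes of the block.

\begin{lemma}\label{lem:block}
Consider a block on $M$ candidates in which label $y$ is used $\mu_y$ times,
where $\sum_y|\mu_y-1|\leq\Delta$ for an integer $\Delta$ with
$1\leq\Delta\leq\pi/4$. Suppose that $\rho$ candidates with the label of $c$
come before $c$, and $\rho'$ come after $c$. Then for $\rho\leq j<M$,
\[
 \frac{T_j(c)}{\pi-1}
 =\frac{j\pi}M-\rho+\frac jM(\rho+\rho')+O\Bigl(\frac{\Delta^3}\pi\Bigr),
\]
where the implied constant is absolute.
\end{lemma}
\begin{proof}
Let $x$ be the label of $c$, let $j'=j-\rho$, and let
$\delta=\sum_{y\neq x}(\mu_y-1)=M-\pi-\rho-\rho'$. Fix $u$. For $0\leq i<\pi$
put $\delta_u(i)=\sum_{l=1}^i(\mu_{x-l/u}-1)$, and for $i\geq\pi$ put
$\delta_u(i)=\delta$. As $v$ varies, $i=ux+v$ takes each value in
$\{0,\ldots,\pi-1\}$ once, and $\rho+i+\delta_u(i)$ candidates then precede
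$c$. So the number of $v$ that put $c$ in the top $j$ positions is
\[
 t_u=\|\{i\geq0 \mid i+\delta_u(i)<j'\}\|.
\]
(No $i\geq\pi$ is counted, because $\pi+\delta=M-\rho-\rho'\geq j'$.)

Since $|\delta_u(i)|\leq\Delta$, we always have $|t_u-j'|\leq\Delta$. If
$\delta_u$ is constant on the nonnegative integers within distance $\Delta$ of
$j'$, then $t_u=j'-\delta_u(j')$ exactly. (When $j'\leq\Delta$, that constant
is $\delta_u(0)=0$.)

Now let $u$ be uniformly random. Each label $y\neq x$ enters the sum at the
index $l=u(x-y)$, which is uniform on $\{1,\ldots,\pi-1\}$. At most $\Delta$
labels have $\mu_y\neq1$. So $\delta_u$ fails to be constant on the above range
with probability at most $2\Delta^2/(\pi-1)$. For the same reason, the mean of
$\delta_u(j')$ is
\[
 \delta\,\frac{\min(j',\pi-1)}{\pi-1}=\frac{\delta j}M+O(\Delta^2/\pi).
\]
Hence $T_j(c)/(\pi-1)$, which is the mean of $t_u$, equals
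$j'-\delta j/M+O(\Delta^3/\pi)$. Substituting for $j'$ and $\delta$ gives the
claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:positional}]
Let $(B,\calS)$ be an X3C instance with $\|B\|=3k\geq3$. Let $\deg(x)$ be the
number of sets containing $x\in B$. We may assume that $\deg(x)\geq1$.

The \emph{critical} candidates are $p$ and $k+1$ copies of each element of $B$.
There will also be \emph{auxiliary} candidates, specified below. Each auxiliary
candidate has a positive integer weight and a set of critical candidates that
it \emph{burdens}. In a given election, let $\pen(c)$ be the total weight of
the participating auxiliary candidates that burden $c$. We first construct
votes such that, after each legal action, the following hold among the
participating candidates.
\begin{enumerate}
\item[(i)] Each critical candidate dominates each noncritical candidate.
\item[(ii)] If $c$ and $c'$ are critical and $\pen(c)<\pen(c')$, then $c$
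  dominates $c'$.
\end{enumerate}

Add dummy candidates so that the total number of candidates, including those
that may be added, is a prime $\pi$. Label them bijectively by
$\mathbb{Z}_\pi$. We use two kinds of blocks.
\begin{itemize}
\item For each critical $c$ and each auxiliary $z$, we take as many \emph{pair
  blocks} as the weight of $z$. In these, $z$ receives the label of $c$. It
  comes before $c$ if it burdens $c$, and after $c$ otherwise. Let $J$ be the
  total number of pair blocks.
\item For each critical $c$, we take $2J+1$ \emph{promotion blocks}. These use
  the original labels, except that $c$ is moved to the top of every vote.
\end{itemize}
The total number $J'$ of blocks does not depend on $\pi$. Let
$\Delta=k+\|\calS\|+2$. In both reductions at most $\max(k,\|\calS\|)$
candidates will be absent after a legal action. So Lemma~\ref{lem:block}
applies to each pair block, and to each promotion block once the promoted
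candidate is set aside. Choose $\pi=\Theta(J'\Delta^3)$ large enough that $J'$
of the lemma's error terms add up to less than $1/2$. The election has
polynomial size.

Let $M\leq\pi$ candidates participate, and fix $j$ with $1\leq j<M$. We compare
the main terms of $T_j(\cdot)/(\pi-1)$. A promotion block of a participating
candidate $c$ gives $\pi$ to $c$ and $(j-1)\pi/(M-1)$ to everyone else. The
resulting advantage, $\pi(M-j)/(M-1)$, is at least $1$ and does not depend on
$c$. A promotion block of an absent candidate favors no one. A pair block gives
$j\pi/M$ to everyone. If both of its paired candidates participate, it also
adds $j/M$ for the first of them and $j/M-1$ for the second.

So a critical candidate leads a noncritical one by at least $(2J+1)-2J=1$. The
difference between critical candidates $c$ and $c'$ is exactly
$\pen(c')-\pen(c)$. The error terms change each difference by less than $1$,
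which proves (i) and (ii).

For AC, the candidates that may be added are auxiliary candidates $z_S$,
$S\in\calS$, and the budget is $k$. Candidate $z_S$ has weight $2$ and burdens
the copies of the elements of $S$. One further auxiliary candidate, who always
participates, has weight $1$ and burdens only $p$. Then $\pen(p)=1$, and the
penalty of a copy of $x$ is twice the number of added sets containing $x$. If
the added sets cover $B$, then $p$ dominates all other candidates. Otherwise, a
copy of an uncovered element dominates $p$.

For DC, all candidates participate initially, and the budget is $k$. Now $z_S$
has weight $2$ and burdens $p$ and the copies of the elements outside $S$. For
each $x\in B$ there is also an auxiliary candidate $z_x$ of weight
$2\deg(x)-1$ that burdens the copies of $x$. Suppose that $i$ of the candidates
$z_S$ with $x\in S$ are deleted. For a copy $c$ of $x$ we then have
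\[
 \pen(c)-\pen(p)\leq(2\deg(x)-1)-2(\deg(x)-i)=2i-1,
\]
with equality if $z_x$ is not deleted. So deleting the candidates that
correspond to a cover makes $p$ dominate all others. If there is no cover by at
most $k$ sets, then after each legal action some $x$ has $i=0$. One of its
$k+1$ copies remains, and it dominates $p$.

In both reductions $p$ is dominated before the attacker acts. So on
``yes''-instances control does turn a nonwinner into the only winner.
\end{proof}

\section{Conclusions}\label{sec:conclusions}

We have shown that hardness of multiprong control does not have to be designed
into an election system. Unless $\fpt=\wone$, it is present in every system
that respects unanimity and rejects hopeless candidates, and it persists even
when a successful attack would produce a unanimous result.
Table~\ref{tab:results} collects our results next to the two known cases that
delimit them. All of our hardness results concern the worst case, and the
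elections in Section~\ref{sec:proof} are very large. They do not show that
attacks are difficult on the elections that occur in practice.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|l|l|l|}
\hline
Systems & Control type & Complexity & Source\\
\hline
all sensible & DC+DV & not in $\p$ unless $\fpt=\wone$ & Cor.~\ref{cor:main}\\
all strongly sensible & DC+AV & not in $\p$ unless $\fpt=\wone$ & Cor.~\ref{cor:main}\\
all positional & each of AC and DC & $\np$-hard & Thm.~\ref{thm:positional}\\
\hline
plurality & AV+DV+BV & in $\p$ & \cite{FHH11}\\
Condorcet & AC+DC & in $\p$ & \cite{BTT92,FHH11}\\
\hline
\end{tabular}
\caption{\label{tab:results}Constructive control for classes of election
systems, and two tractable cases.}
\end{table}

Two questions seem most pressing. The first is whether DC+DV control is
$\np$-hard for each sensible system. We have not proved this, and by
Proposition~\ref{prop:quasi} a proof would presumably have to use elections
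that lie between our two extremes. The second is whether an analogue of
Corollary~\ref{cor:main} holds for the four remaining pairs of a candidate
prong and a voter prong.

\end{document}
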